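\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Cee}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\mw}{mw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{Theorem}{Theorem}
\newtheorem*{Lemma}{Lemma}
\newcommand{\stname}{}
\newtheorem*{stinner}{\stname}
\newenvironment{stm}[2]
 {\renewcommand{\stname}{#1. #2}\begin{stinner}}{\end{stinner}}

\begin{document}

\title[Representations of solvable Lie superalgebras]{Irreducible
representations of solvable Lie superalgebras: a short proof of
Sergeev's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

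\begin{abstract}
A.~Sergeev's classification of the irreducible finite dimensional
representations of complex solvable Lie superalgebras is deduced
directly from Lie's theorem and the Poincar\'e--Birkhoff--Witt theorem.
A polarization is read off from a weight vector with the largest
annihilator, and the parameter of a representation is the arithmetic
mean of its weights.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\fg=\fg_\ev\oplus\fg_\od$ is a finite dimensional solvable
Lie superalgebra over $\Cee$, and its modules have finite dimension.

The irreducible $\fg$-modules were first studied by Kac
\cite[Theorem 7]{K}. Sergeev \cite{S} corrected Kac's statement and
classified these modules by means of twisted induction, modelled on the
theory of solvable Lie algebras \cite{D}. His is the only earlier proof
of the classification that I know; for related work on primitive ideals
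in the nilpotent case, see \cite{H}. Section numbers of \cite{S}, and
comparisons with it, refer to the arXiv version.

Sergeev shows that every irreducible module is induced by an induction
on $\dim\fg_\od$, which splits into cases and rests on two lemmas of
Kac about subalgebras of codimension $(0,1)$. He compares two
polarizations by another induction, constructing intermediate
polarizations and following the supertraces at each step. The proof
below needs neither induction, nor Kac's lemmas. Two observations take
their place.

(a) A weight vector whose annihilator in $\fg_\od$ is as large as
possible is annihilated by the odd part of a polarization (Lemma 3.1).
This lemma supplies the vector needed in each of the three main steps:
irreducibility, completeness of the list, and change of polarization.

(b) The twisted induced module with parameter $\lambda$ has mean weight
$\lambda$ (Lemma 2.3). This separates the modules, and it determines
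the weight of the vector in (a) without any further computation.

The remaining ingredients are adapted from \cite{S}; they are credited
where they occur and are proved in full. Apart from linear algebra, I
use only Lie's theorem for $\fg_\ev$, the Poincar\'e--Birkhoff--Witt
(PBW) theorem and the formal properties of induced modules.

\section*{\S 1. Main result}

The definitions and statements of this section are those of \cite{S}.

\subsection*{1.1. Polarizations}
Let $L$ be the space of linear functionals on $\fg$ that vanish on
$\fg_\od$ and on $[\fg_\ev,\fg_\ev]$. For $\lambda\in L$, the symmetric
form
$$
f_\lambda(\xi,\eta)=\lambda([\xi,\eta])
$$
on $\fg_\od$ is $\fg_\ev$-invariant. A subspace is \emph{isotropic} if
the form vanishes on it identically. A \emph{polarization} for
$\lambda$ is a subalgebra $\fh=\fg_\ev\oplus P$, where the
$\fg_\ev$-submodule $P$ is maximal among all $f_\lambda$-isotropic
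subspaces of $\fg_\od$. In this case $\lambda$ is a character of $\fh$;
we identify it with the corresponding even one-dimensional module.

\begin{Lemma}
Each $\lambda\in L$ has a polarization.
\end{Lemma}

\subsection*{1.2. Twisted representations}
For a polarization $\fh=\fg_\ev\oplus P$ for $\lambda$, let
$\theta_\fh\in L$ be given on $x\in\fg_\ev$ by
$$
\theta_\fh(x)=\tfrac12\str_{\fg/\fh}(\ad x)
=-\tfrac12\tr_{\fg_\od/P}(\ad x).
$$
Being half the supertrace of an $\fh$-module, it is a character of
$\fh$. Put
$$
I_\fh(\lambda)=\Ind_\fh^\fg(\lambda+\theta_\fh),\qquad
CI_\fh(\lambda)=\Coind_\fh^\fg(\lambda-\theta_\fh).
$$
The sign $\cong$ will mean isomorphism up to the change of parity
$\Pi$. Odd isomorphisms occur in \cite{S} as well and cannot be avoided
(\S 5); the parity is computed in sect.~4.4.

\begin{Lemma}
{\em 1)} The module $I_\fh(\lambda)$ is irreducible and has finite
dimension.

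{\em 2)} $I_\fh(\lambda)\cong I_\ft(\lambda)$ for any polarizations
$\fh,\ft$ for $\lambda$, so we may write $I(\lambda)$.

{\em 3)} $CI_\fh(\lambda)\cong I(\lambda)$.
\end{Lemma}

\subsection*{1.3. Main Theorem}
Let $Z$ be the set of pairs $(\lambda,\fh)$, where $\lambda\in L$ and
$\fh$ is a polarization for $\lambda$. A nonzero module is
\emph{irreducible} if it has no proper nonzero graded invariant
subspace. It is then of \emph{$G$-type} if it has no proper nonzero
invariant subspace at all, and of \emph{$Q$-type} otherwise.

\begin{Theorem}[Sergeev]
{\em 1)} If $W$ is an irreducible $\fg$-module, then
$W\cong I(\lambda)$ for some $\lambda\in L$.

{\em 2)} The map $\lambda\mapsto I(\lambda)$ is a bijection from $L$
onto the set of irreducible $\fg$-modules, taken up to isomorphism
and $\Pi$.

{\em 3)} For $(\lambda,\fh),(\mu,\ft)\in Z$,
$$
\Ind_\fh^\fg(\lambda)\cong\Ind_\ft^\fg(\mu)
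\iff \lambda-\theta_\fh=\mu-\theta_\ft .
$$

{\em 4)} The module $I(\lambda)$ is of $G$-type for $\rk f_\lambda$
even, and of $Q$-type for $\rk f_\lambda$ odd.
\end{Theorem}

\section*{\S 2. Prerequisites}

By Lie's theorem, any chain of submodules of a $\fg_\ev$-module can be
refined to a \emph{flag}, that is, a chain of submodules with
one-dimensional quotients. The \emph{weights} of the module are the
characters of its composition factors, counted with multiplicities and
regarded as elements of $L$. A \emph{weight vector} is a nonzero common
eigenvector of $\fg_\ev$. If the module carries an invariant symmetric
form, then every non-isotropic invariant line has weight $0$.

Let $\fg_\ev\oplus P$ be a polarization for $\lambda$, and let
$N=\Ker f_\lambda$. Then $N\subset P$, and $f_\lambda$ makes $P/N$ dual
to $\fg_\od/P^\perp$. The space $P^\perp/P$ has no isotropic lines.
Consequently,
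\begin{gather}
\dim P^\perp/P\le1,\qquad [\fg_\ev,P^\perp]\subset P,\label{perp}\\
\rk f_\lambda=\codim P+\codim P^\perp\equiv\dim P^\perp/P\pmod 2,
\label{rank}
\end{gather}
the codimensions being taken in $\fg_\od$.

\begin{stm}{2.1}{Lemma}
{\em (Cf.\ \cite[2.7]{S}.)} Let $K$ be a $\fg_\ev$-module with an
invariant symmetric form, and let $A$ be an isotropic submodule which
is not a maximal isotropic subspace. Then there is an isotropic
submodule $B\supset A$ with $\dim B/A=1$.
\end{stm}

\begin{proof}
The module $E=A^\perp/A$ contains an isotropic line, and we need an
invariant one. Take an invariant line $\ell\subset E$. If it is not
isotropic, then $E=\ell\oplus\ell^\perp$ with $\ell^\perp\ne0$; take an
invariant line $\ell'\subset\ell^\perp$. If $\ell'$ is not isotropic
either, then $\fg_\ev$ acts by zero on the plane $\ell\oplus\ell'$, and
any isotropic line in this plane will do.
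\end{proof}

Applying this repeatedly, starting from $A=0$, we obtain Lemma 1.1.

Let $R_\lambda\subset L$ be the linear span of the weights of
$\fg_\od/\Ker f_\lambda$. The next lemma replaces 2.4 and 4.1 of
\cite{S}. The use of the identity $[[\xi,\xi],\xi]=0$ comes from
\cite[2.1]{S}.

\begin{stm}{2.2}{Lemma}
Let $\nu\in\lambda+R_\lambda$. Every polarization $\fg_\ev\oplus P$ for
$\lambda$ is a polarization for $\nu$, and $\rk f_\nu=\rk f_\lambda$.
\end{stm}

\begin{proof}
We claim that $f_\nu$ and $f_\lambda$ agree on every
$\fg_\ev$-submodule $B$ with $P\subset B\subset\fg_\od$ and
$\dim B/P\le1$. Since $P/\Ker f_\lambda$ embeds in $(\fg_\od/P)^*$, the
weights of $\fg_\od/P$ span $R_\lambda$. So it suffices to show that
$f_\alpha$ vanishes on $B$ for each such weight $\alpha$. Take a flag
from $P$ to $\fg_\od$ passing through $B$. Then $\alpha$ is the weight
of one of its quotients $F/F'$, and $F\supset B$. For $\xi\in F$,
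$$
0=[[\xi,\xi],\xi]\equiv f_\alpha(\xi,\xi)\,\xi\pmod{F'}.
$$
Thus the quadratic form $f_\alpha(\xi,\xi)$ vanishes on
$F\setminus F'$, hence on $F$. The claim follows.

By the claim, $P$ is $f_\nu$-isotropic, and no submodule $B\supset P$
with $\dim B/P=1$ is. By Lemma 2.1, $P$ is maximal isotropic for
$f_\nu$. In view of \eqref{perp}, we may now take for $B$ the
orthogonal of $P$ with respect to either form. Each of the two
orthogonals is therefore contained in the other, and \eqref{rank} gives
the equality of ranks.
\end{proof}

If $(\mu,\fh)\in Z$, then $\theta_\fh\in R_\mu$. So $\fh$ is also a
polarization for $\mu\pm\theta_\fh$, and
\begin{equation}\label{untwist}
\Ind_\fh^\fg(\mu)=I_\fh(\mu-\theta_\fh).
\end{equation}

Define the \emph{mean weight} $\mw(V)\in L$ of a nonzero module $V$ by
$$
\mw(V)(x)=\frac{\tr_V(x)}{\dim V}\qquad(x\in\fg_\ev).
$$
The trace and the dimension here are the ordinary ones, so $V\cong W$
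implies $\mw(V)=\mw(W)$.

\begin{stm}{2.3}{Lemma}
Let $\fh=\fg_\ev\oplus P$ be a polarization for $\lambda$, and let
$\alpha_1,\dots,\alpha_m$ be the weights of $\fg_\od/P$. Then
$I_\fh(\lambda)$ has dimension $2^m$, and its weights are
$$
\lambda+\tfrac12(\pm\alpha_1\pm\dots\pm\alpha_m).
$$
In particular, they lie in $\lambda+R_\lambda$, and
$\mw(I_\fh(\lambda))=\lambda$.
\end{stm}

\begin{proof}
The graded $\fg_\ev$-module associated with the PBW filtration of
$I_\fh(\lambda)$ is the exterior algebra of $\fg_\od/P$ tensored with
the character $\lambda+\theta_\fh=\lambda-\frac12\sum\alpha_i$.
\end{proof}

This is the familiar computation of the weights of a spin module.

\section*{\S 3. The irreducible modules}

If $w$ is a weight vector of weight $\nu$, then for $x\in\fg_\ev$ and
$\xi,\eta\in\fg_\od$ we have
\begin{equation}\label{comm}
x\xi w=\nu(x)\,\xi w+[x,\xi]w,\qquad
\eta\xi w+\xi\eta w=f_\nu(\xi,\eta)\,w .
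\end{equation}
The passage from $w$ to $\xi w$, familiar from odd reflections, is used
in \cite[3.4, 4.2]{S}. Here it is combined with an extremal choice
of $w$.

\begin{stm}{3.1}{Lemma}
Let $W\neq0$ be an invariant subspace, graded or not, of a
$\fg$-module, and let $K\subset\fg_\od$ be a $\fg_\ev$-submodule.
Choose a weight vector $w\in W$ for which
$$
A=\{\xi\in K:\xi w=0\}
$$
has the largest dimension, and let $\nu$ be its weight. Then $A$ is a
$\fg_\ev$-submodule and a maximal $f_\nu$-isotropic subspace of $K$. In
particular, $Kw=0$ if $K$ is $f_\nu$-isotropic. If $W$ is graded, $w$
can be chosen homogeneous.
\end{stm}

\begin{proof}
By \eqref{comm} with $\xi,\eta\in A$, the space $A$ is an isotropic
submodule. If it is not maximal isotropic, Lemma 2.1 gives an isotropic
submodule $B=A\oplus\Cee\xi$ of $K$, and $\xi w\ne0$. Since
$[x,\xi]w\in Bw=\Cee\,\xi w$, the first identity in \eqref{comm} shows
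that $\xi w$ is a weight vector. The second, with $\eta\in A$ and with
$\eta=\xi$, shows that $B$ annihilates $\xi w$. This contradicts the
choice of $w$.

If $W$ is graded, replace $w$ by a nonzero homogeneous component of it,
which is again a weight vector annihilated by $A$.
\end{proof}

The next statement and the idea of its proof are Sergeev's
\cite[3.1]{S}. Starting the flag at $P^\perp$ removes his distinction
of cases.

\begin{stm}{3.2}{Lemma}
Let $\fh=\fg_\ev\oplus P$ be a polarization for $\mu$, and let $v$ be
the canonical generator of $V=\Ind_\fh^\fg(\mu)$. The vectors of $V$
annihilated by $P$ form the space $S=\Cee v+P^\perp v$, and $\fg_\ev$
acts on $S$ by the character $\mu$.
\end{stm}

\begin{proof}
By \eqref{perp} and \eqref{comm}, $PS=0$ and $\fg_\ev$ acts on $S$ by
$\mu$. Choose a flag $P^\perp=F_0\subset\dots\subset F_n=\fg_\od$,
vectors $\xi_i\in F_i\setminus F_{i-1}$, and $p_1,\dots,p_n\in P$ with
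$f_\mu(p_j,\xi_i)=\delta_{ij}$. The spaces $V_i=U(\fg_\ev\oplus F_i)v$
are $\fh$-invariant, and $V_n=V$. By the PBW theorem, $V_0=S$ and each
$u\in V_i$, $i\geq1$, is uniquely of the form $a+\xi_ib$ with
$a,b\in V_{i-1}$.

We show by induction on $i$ that a vector $u\in V_i$ annihilated by
$p_1,\dots,p_i$ lies in $S$. For $j\le i$,
$$
0=p_ju=(p_ja+[p_j,\xi_i]b)-\xi_i\,p_jb .
$$
Hence $p_jb=0$, so $b\in S$, and the equation becomes
$p_ja=-\delta_{ij}b$. The indices $j<i$ now give $a\in S$, and $j=i$
gives $b=-p_ia=0$.
\end{proof}

\begin{stm}{3.3}{Corollary}
The module $V=I_\fh(\lambda)$ is irreducible. It is of $G$-type if
$\rk f_\lambda$ is even, and of $Q$-type otherwise. In particular,
part {\em 1)} of Lemma {\em 1.2} holds.
\end{stm}

\begin{proof}
By Lemma 2.2, $\fh$ is a polarization for $\mu=\lambda+\theta_\fh$ and
$\rk f_\mu=\rk f_\lambda$. We use the notation of Lemma 3.2. Let
$W\ne0$ be an invariant subspace of $V$. By Lemmas 2.3 and 2.2, $P$ is
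$f_\nu$-isotropic for every weight $\nu$ of $V$. So Lemma 3.1 with
$K=P$ and Lemma 3.2 give $W\cap S\ne0$.

If the rank is even, then $S=\Cee v$ by \eqref{perp} and \eqref{rank},
and $W=V$.

If the rank is odd, take $\xi\in P^\perp$ with $f_\mu(\xi,\xi)=2$. Then
$S=\Cee v\oplus\Cee\,\xi v$ and $\xi^2v=v$. A graded $W$ contains $v$
or $\xi v$, and so equals $V$. On the other hand, $\fh$ acts on $\xi v$
by $\mu$, so $v\mapsto\xi v$ extends to a linear map $J\colon V\to V$
commuting with $U(\fg)$. This map is odd and $J^2=1$. Its two
eigenspaces are therefore proper nonzero invariant subspaces.
\end{proof}

\begin{stm}{3.4}{Corollary}
If $W$ is an irreducible $\fg$-module, then $W\cong I_\fh(\lambda)$ for
some $(\lambda,\fh)\in Z$.
\end{stm}

\begin{proof}
Lemma 3.1 with $K=\fg_\od$ gives a homogeneous weight vector $w\in W$
of weight $\nu$ and a polarization $\fh=\fg_\ev\oplus A$ for $\nu$ with
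$Aw=0$. Thus there is a nonzero homogeneous homomorphism
$\Ind_\fh^\fg(\nu)\to W$. By \eqref{untwist}, its source is the
irreducible module $I_\fh(\nu-\theta_\fh)$, so it is bijective.
\end{proof}

\section*{\S 4. Classification of the induced modules}

\subsection*{4.1. Proof of part 2) of Lemma 1.2}
Let $\fh$ and $\ft$ be polarizations for $\lambda$. By Lemmas 2.3 and
2.2, $\ft$ is a polarization for every weight of $I_\fh(\lambda)$. So
Lemma 3.1 with $K=\ft_\od$ gives a homogeneous weight vector
$w\in I_\fh(\lambda)$, of some weight $\nu$, with $\ft_\od w=0$. As in
Corollary 3.4, we get
$$
I_\ft(\nu-\theta_\ft)=\Ind_\ft^\fg(\nu)\cong I_\fh(\lambda).
$$
Comparison of the mean weights yields $\nu-\theta_\ft=\lambda$. \qed

\subsection*{4.2. Proof of the Theorem}
Part 1) is Corollary 3.4, and part 4) is Corollary 3.3. The modules
$I(\lambda)$ are irreducible and $\mw(I(\lambda))=\lambda$. Together
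with part 1), this proves part 2) and shows that the inverse bijection
is $W\mapsto\mw(W)$. By \eqref{untwist}, the two modules in part 3) are
$I(\lambda-\theta_\fh)$ and $I(\mu-\theta_\ft)$, so part 3) follows
from part 2). \qed

\subsection*{4.3. Proof of part 3) of Lemma 1.2}
The module $CI_\fh(\lambda)$ is dual to
$\Ind_\fh^\fg(-\lambda+\theta_\fh)=I_\fh(-\lambda)$. Hence it is
irreducible and has mean weight $\lambda$, and sect.~4.2 applies. \qed

\subsection*{4.4. Remark on parity}
The isomorphism in sect.~4.1 can be written down. Choose a flag
$\fh_\od\cap\ft_\od=T_0\subset\dots\subset T_k=\ft_\od$ and vectors
$\eta_i\in T_i\setminus T_{i-1}$, and let $v$ be the canonical
generator of $I_\fh(\lambda)$. The $\eta_i$ are linearly independent
modulo $\fh_\od$, so $w_i=\eta_i\cdots\eta_1v\neq0$ by the PBW theorem.
Since $\ft_\od$ is isotropic for every weight of $I_\fh(\lambda)$, the
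computation in Lemma 3.1 shows successively that $w_i$ is a weight
vector annihilated by $T_i$. We may thus take $w=w_k$, and the
resulting isomorphism has the parity of $k=\dim\ft/(\fh\cap\ft)$.

\section*{\S 5. An example}

Let $\fg=\mathfrak{gl}(1|1)$. Its odd part is spanned by $\xi_+=E_{12}$
and $\xi_-=E_{21}$, of weights $\pm\alpha\ne0$, and $z=[\xi_+,\xi_-]$
is the identity matrix. If $\lambda(z)\ne0$, the polarizations for
$\lambda$ are $\fh_\pm=\fg_\ev\oplus\Cee\xi_\pm$, and
$\theta_{\fh_\pm}=\pm\frac12\alpha$.

The untwisted modules $\Ind_{\fh_\pm}^\fg(\lambda)$ have mean weights
$\lambda\mp\frac12\alpha$, so they are not isomorphic. The twisted
module $I_{\fh_\pm}(\lambda)$ is spanned by an even vector of weight
$\lambda\pm\frac12\alpha$ and an odd vector of weight
$\lambda\mp\frac12\alpha$. The isomorphism between the two twisted
modules is therefore necessarily odd. Thus part 3) of the Theorem, like
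parts 1) and 2), has to be read up to $\Pi$.

\end{document}
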